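\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ini}{^{\mathrm{in}}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}

\title[Strong convergence, uniqueness, and rates in tissue growth]
{Strong Convergence, Uniqueness, and Rates in (Visco-)Elastic Tissue
Growth Models with Many Phenotypes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

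\begin{abstract}
We consider a tissue of $N$ phenotypes that grow at different rates and move
according to Brinkman's law with viscosity $\nu$. D\k{e}biec, Mandal, and
Schmidtchen showed that, as $\nu\to0$ and $N\to\infty$, a subsequence of the
phenotype densities converges weakly to a solution of a Darcy model. We prove,
with no further hypothesis, that the convergence is strong and uniform in time.
We then show that the weak solution of the Darcy model is unique, so that the
whole family converges: for all data in one dimension and, in every dimension,
for generic data and for all data whose total density has a uniformly continuous
logarithm. For positive Lipschitz data we obtain the optimal rate
$\sqrt\nu+1/N$.
\end{abstract}
\maketitle

\section{Introduction}

A growing tissue is rarely made of one type of cell. Subpopulations with
different proliferation rates compete for space and are displaced by a pressure
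that they generate together. Often the quantity of interest is the local
composition of the tissue, for instance its share of resistant cells. One would
therefore like a simplified model to have a single solution and to reproduce this
composition pointwise, not only on average.

We study these questions for the density $n(t,x,a)$ of cells of phenotype
$a\in[0,1]$ at $x\in\Rd$, governed by
\begin{equation}\label{eq:S}
 \partial_tn=\nabla\cdot(n\nabla W)+nG_N(\rho,a),\qquad
 W-\nu\Delta W=\rho,\qquad \rho=\int_0^1n\dd a .
\end{equation}
Here $\nu>0$ corresponds to Brinkman's law and $\nu=0$ to Darcy's law. The number
of phenotypes $N$ may be finite or infinite.

\medskip\noindent\textbf{Darcy's Law}\\
For $\nu=0$ the total density solves a porous medium equation, while the
composition is merely transported. Weak solutions of such systems were
constructed, among others, in \cite{BHIM,CFSS,GPS} for two species and in
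\cite{Dav} for a continuous phenotype. Jacobs \cite{Jac} constructed Lagrangian
solutions, which preserve segregation, when the initial pressure lies in $H^1$
and satisfies an Aronson--B\'enilan condition.

\medskip\noindent\textbf{Uniqueness}\\
Much less is known about uniqueness, which is described as open in
\cite{Jac,CJSY}. We refer to \cite{BDM} for segregated solutions in one dimension
and to \cite{DJ} for classical solutions with positive total density. With
species-dependent drifts, uniqueness fails even on the line \cite{CJSY,EP}. The
multiple solutions of \cite{GSV} arise from prescribing the total density on an
interface, a freedom that the weak formulation used here does not offer.

\medskip\noindent\textbf{Inviscid and Phenotype Limits}\\
The limit $\nu\to0$ was established in \cite{DDMS} and extended to nonlinear
pressure laws in \cite{ES,DJK}. D\k{e}biec, Mandal, and Schmidtchen \cite{DMS}
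proved the joint limit $\nu\to0$, $N\to\infty$ for \eqref{eq:S}, and Lai and Lu
\cite{LL} combined it with the incompressible limit. To our knowledge, in all
these results the individual densities converge only weakly, along a subsequence,
and without a rate. Strong convergence is raised as an open question in
\cite{LL}. Rates are known for a single species without growth; see \cite{CEFS}
and the references there.

\medskip\noindent\textbf{Goal of this work}\\
We improve the joint limit theorem of \cite{DMS} in three ways.
\begin{enumerate}
\item \textbf{Strong convergence.} Under the same hypotheses, the phenotype
densities converge strongly and uniformly in time.
\item \textbf{Uniqueness.} The limit is unique among weak solutions for all data
if $d=1$, and for a large class of data if $d\ge2$. The initial composition may
be an arbitrary measurable function.
\item \textbf{Rate.} For positive Lipschitz data the error is
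$O(\sqrt\nu+1/N)$, and neither exponent can be improved.
\end{enumerate}
We do not prove uniqueness for all data when $d\ge2$.

Several ingredients are borrowed. The entropy argument for the velocity comes
from \cite{DDMS,DMS}. The use of second-order estimates to keep trajectories away
from vacuum is due to Jacobs \cite{Jac}, and the stability argument for flows
follows Ambrosio \cite{Amb}. Our uniqueness proof draws on Loeper's comparison of
flows \cite{Loe} and on McCann's displacement convexity \cite{McC}. Relative
entropies are a standard tool for such systems, see \cite{JPZ}. The main new
steps are the uniqueness of trajectories issuing from merely bounded data, and
the comparison of two flows that carry different masses.

Section \ref{sec:main} states the results. Section \ref{sec:flow} shows that all
weak solutions are transported by a flow, and Section \ref{sec:joint} treats the
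joint limit. Uniqueness is proved in Section \ref{sec:unique} and the rate in
Section \ref{sec:rate}. Section \ref{sec:end} describes what remains open.

\section{Notation, definitions, and main results}\label{sec:main}

\subsection{Notation}
We fix $T>0$ and write $Q_T=(0,T)\times\Rd$,
$\langle x\rangle=(1+|x|^2)^{1/2}$, $J_\nu=(1-\nu\Delta)^{-1}$, and
$L(z)=\log(e+1/z)$. The function $zL(z)$ is increasing and concave, and
$L(\sqrt z)\le2L(z)$. Constants $C$ never depend on $\nu$ or $N$.

\medskip\noindent\textbf{Growth rates.}
As in \cite{DMS}, $G\in C^1(\R\times[0,1])$ satisfies $\sup\partial_sG(s,a)<0$,
each $G(\cdot,a)$ has a positive zero, and the supremum $\bar n$ of these zeros
is finite. We set $a_N=\lceil Na\rceil/N$, $a_\infty=a$, and
$G_N(s,a)=G(s,a_N)$. The maximum of $|G|$ on $[0,\bar n]\times[0,1]$ is denoted
by $\beta$.

\medskip\noindent\textbf{Initial data.}
Let $\cX_N$ be the set of $f\in L^1(\Rd\times(0,1);\langle x\rangle^2\dd x\dd a)$
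with $0\le f\le\bar n$ that depend on $a$ only through $a_N$. It is a complete
metric space for the weighted $L^1$ distance. We write
$\rho\ini=\int_0^1n\ini\dd a$ and, if $n\ini$ is continuous in $a$,
$n_N\ini(x,a)=n\ini(x,a_N)$.

\begin{definition}[Weak solutions]\label{def}
Let $\nu\in[0,1]$, $N\in\N\cup\{\infty\}$, and $n\ini\in\cX_N$. A function
$n\ge0$ is a \emph{weak solution} of \eqref{eq:S} if
$\rho\in L^\infty(0,T;L^1(\Rd))$, $\rho\le\bar n$,
$W=J_\nu\rho\in L^2(0,T;H^1(\Rd))$, and
\[
 \int_{Q_T}\int_0^1n\big(\partial_t\varphi-\nabla W\cdot\nabla\varphi
 +G_N(\rho,a)\varphi\big)+\int_\Rd\int_0^1n\ini\varphi(0)=0
\]
for all $\varphi\in C^1_c([0,T)\times\Rd\times[0,1])$.
\end{definition}

We always use the representative that is narrowly continuous in time. For
$\nu>0$ and $N<\infty$, weak solutions are constructed in \cite{DMS}. For
$\nu=0$, the bound $\rho\le\bar n$ is automatic for bounded $\rho$, by Lemma
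\ref{lem:comp} with $w=\bar n$. On $\{\rho>0\}$ we define the \emph{composition}
$c=n/\rho$ and the mean growth rate $R=\int_0^1cG_N(\rho,a)\dd a$. Elsewhere we
set $R=0$.

\subsection{Main results}

\begin{lemma}[Lagrangian representation]\label{lem:lag}
Let $n$ be a weak solution. There is a Borel family of integral curves
$t\mapsto X_t(x)$ of $-\nabla W$ with $X_0(x)=x$, defined for $x$ in a set of
full $\rho\ini$-measure, such that every $X_t$ is injective and
\begin{equation}\label{eq:lag}
 n(t,\cdot,a)=(X_t)_\#m(t,\cdot,a),\qquad
 m(t,x,a)=n\ini(x,a)\exp\int_0^tG_N\big(\rho(s,X_s(x)),a\big)\dd s .
\end{equation}
\end{lemma}

With $\mu=\int_0^1m\dd a$, it follows that
\begin{equation}\label{eq:mu}
 \rho(t)=(X_t)_\#\mu(t),\qquad
 e^{-\beta T}\rho\ini\le\mu\le e^{\beta T}\rho\ini,\qquad
 c(t,X_t(x),a)=\frac{m(t,x,a)}{\mu(t,x)} .
\end{equation}
In particular, every weak solution preserves segregation.

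\begin{theorem}[Strong joint limit]\label{thm:joint}
Let $0\le\nu_k\to0$ and $N_k\to N\in\N\cup\{\infty\}$. Let $n_k$ be weak
solutions with parameters $(\nu_k,N_k)$, whose data $n_k\ini$ converge to $n\ini$
in $L^1$ and have uniformly bounded second moments. Then there is a weak solution
$n\in C([0,T];L^1(\Rd\times(0,1)))$ with parameters $(0,N)$ and datum $n\ini$
such that, along a subsequence and for every $p\in[1,\infty)$,
\[
 \sup_{0\le t\le T}\|n_k(t)-n(t)\|_{L^p(\Rd;L^1(0,1))}\to0,\qquad
 W_k\to\rho\quad\text{in }L^2(0,T;H^1(\Rd)).
\]
\end{theorem}

The sampled data $n_N\ini$ of \cite{DMS} satisfy these hypotheses. By averaging
over phenotype cells, the theorem also gives existence for $\nu=0$ and every
datum in $\cX_N$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let $\nu=0$, $N\in\N\cup\{\infty\}$, and $n\ini\in\cX_N$. The weak solution is
unique, and Theorem \ref{thm:joint} holds for the whole sequence, in each of the
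following cases:
\begin{enumerate}[(i)]
\item $d=1$;
\item $\rho\ini>0$ and $\log\rho\ini$ is uniformly continuous;
\item $\rho\ini\in W^{2,\infty}(\Rd)$, possibly with compact support, and
$T\le T_*(d,\beta,\|D^2\rho\ini\|_\infty)$;
\item $n\ini$ belongs to a certain dense $G_\delta$ subset of $\cX_N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimal rate]\label{thm:rate}
Let $n\ini\in\cX_\infty$ be such that $\log\rho\ini$ is Lipschitz on $\Rd$ and
$c\ini=n\ini/\rho\ini$ is Lipschitz on $\Rd\times[0,1]$. Let $n$ be the solution
with parameters $(0,\infty)$, and let $n_{\nu,N}$ be any weak solution with
parameters $(\nu,N)$ and datum $n_N\ini$. Then
\[
 \sup_{0\le t\le T}\|n_{\nu,N}(t)-n(t)\|_{L^1}
 +\|\nabla W_{\nu,N}-\nabla\rho\|_{L^2(Q_T)}\le C\Big(\sqrt\nu+\frac1N\Big).
\]
The constant depends only on $d$, $T$, $G$, and bounds for the two Lipschitz
constants and for $\int\langle x\rangle^2\rho\ini$. With this dependence, neither
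$\sqrt\nu$ nor $1/N$ can be replaced by a quantity of smaller order.
\end{theorem}

\section{Weak solutions and their characteristics}\label{sec:flow}

In this section we prove Lemma \ref{lem:lag}. Until its last paragraph, $\rho$
denotes any solution of
\begin{equation}\label{eq:P}
 \partial_t\rho=\tfrac12\Delta\rho^2+\rho R,\qquad |R|\le\beta,\qquad
 0\le\rho\le\bar n,\qquad \rho\in L^\infty_tL^1_x\cap L^2_tH^1_x,
\end{equation}
with datum $\rho\ini$ and a given Borel function $R$. Note that
$\rho\in C([0,T];L^2)$.

\subsection{Preliminaries}
Besides classical theory for uniformly parabolic equations \cite{LSU,Lie}, we use
two published results.

\medskip\noindent\textbf{Superposition} \cite{Man}\textbf{.}
Let $\sigma_t$ be a narrowly continuous family of finite nonnegative measures on
a Euclidean space, solving $\partial_t\sigma+\nabla\cdot(v\sigma)=g\sigma$. Assume
that $v,g$ are Borel, $g$ is bounded, and $\iint|v|^2\dd\sigma_t\dd t<\infty$.
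Then there is a finite nonnegative measure $\pi$ on continuous paths,
concentrated on integral curves of $v$, such that
$\sigma_t=(e_t)_\#\big(\exp(\int_0^tg(s,\gamma_s)\dd s)\,\pi\big)$ for all $t$.
Here $e_t(\gamma)=\gamma_t$.

\medskip\noindent\textbf{Continuity} \cite{DiB}\textbf{.}
Bounded nonnegative weak solutions of $\partial_tu=\frac12\Delta u^2+f$ with
bounded $f$ are continuous for $t>0$. The interior modulus of continuity depends
only on $d$ and the two bounds.

\medskip
We also need two elementary lemmas. The first combines the uniqueness criteria of
Nagumo and Osgood, and the second is a form of the usual $L^1$ contraction.

\begin{lemma}\label{lem:ode}
Let $D\ge0$ be locally absolutely continuous on $(0,T]$, with $D(t)\le Ct$ and
$D'\le\frac{D}{2t}+CDL(D)$. Then $D\equiv0$.
\end{lemma}

\begin{proof}
The function $z=D/\sqrt t$ tends to $0$ as $t\to0$, and
$z'\le CzL(z\sqrt t)\le2CL(\sqrt t)\,zL(z)$. Since $L(\sqrt t)$ is integrable and
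$\int_0^1\frac{\dd z}{zL(z)}=\infty$, Osgood's lemma gives $z\equiv0$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:comp}
Let $u,w\in L^2_tH^1_{\rm loc}$ be bounded and nonnegative, with
$\partial_tu=\frac12\Delta u^2+f$, $\partial_tw=\frac12\Delta w^2+g$, and
$f,g\in L^1_tL^\infty_x$. For $\phi=e^{-\langle x\rangle}$,
\[
 \int(u-w)_+(t)\phi\le\int(u-w)_+(0)\phi+C\int_0^t\!\!\int(u-w)_+\phi
 +\int_0^t\!\!\int_{\{u>w\}}(f-g)\phi ,
\]
where $C$ depends only on $d$ and the bounds on $u,w$. In particular, $u\le w$ if
$u(0)\le w(0)$ and $f-g\le\beta(u-w)$ on $\{u>w\}$.
\end{lemma}

\begin{proof}
Test the difference of the equations with $\min\{(u-w)_+/\eps,1\}\psi$, where
$0\le\psi\in C_c^\infty$. We have
$u\nabla u-w\nabla w=u\nabla(u-w)+(u-w)\nabla w$. Hence the term in which the
gradient falls on the first factor is at most
$\iint_{\{0<u-w<\eps\}}|\nabla w||\nabla(u-w)|\psi$, which tends to $0$. The other
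diffusion term tends to $\frac12\iint(u^2-w^2)_+\Delta\psi$. Now let $\psi\to\phi$
and use $|\Delta\phi|\le C\phi$.
\end{proof}

\subsection{Regularity of the total density}

\begin{lemma}[Interior estimates]\label{lem:int}
Let $t\in(0,T]$, $\kappa\in(0,\bar n]$, and $r=\sqrt{\kappa t}$. Suppose that
$|\log(\rho/\kappa)|\le\eta$ on $[t/2,t]\times B_{2r}(x_0)$, where $\eta\ge t$.
Then, for $x,y\in\overline B_r(x_0)$,
\[
 |\nabla\rho(t,x)|\le C\frac{\eta r}{t},\qquad
 |\nabla\rho(t,x)-\nabla\rho(t,y)|\le C|x-y|\Big(\frac\eta t+L(|x-y|)\Big).
\]
Here $C$ depends only on $d,T,\beta,\bar n$, and an upper bound for $\eta$. If
$R$ is H\"older continuous in $x$, uniformly in time, then also
$|D^2\rho(t,x)|\le C\eta/t$, with $C$ depending on the H\"older norm and exponent.
\end{lemma}

\begin{proof}
The function $u(s,y)=\rho(ts,x_0+ry)/\kappa$ solves
$\partial_su=\nabla\cdot(u\nabla u)+uf$ on $[\frac12,1]\times B_2$, with
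$|f|\le\beta t$ and $|\log u|\le\eta$. By the De Giorgi--Nash theorem, $u$ is
H\"older continuous in the interior. We regard the equation as a linear equation
for $u-1$ with H\"older coefficient. The divergence-form Schauder estimate
\cite[Chapter IV]{Lie} bounds $u-1$ and $\nabla u$ by $C\eta$ in a parabolic
$C^\alpha$ norm on smaller cylinders. This gives the first estimate. It also shows
that $u$ is a strong solution of $\partial_su-u\Delta u=|\nabla u|^2+uf$, with
$\partial_su,D^2u\in L^q_{\rm loc}$ for all $q<\infty$.

Take a cut-off $\chi$ equal to $1$ near $\{1\}\times\overline B_1$, and a H\"older
continuous, uniformly positive extension $A$ of $u|_{\operatorname{supp}\chi}$.
Then
\[
 (\partial_s-A\Delta)\big(\chi(u-1)\big)=\chi uf+g,\qquad
 \|g\|_{C^\alpha}\le C\eta .
\]
Thus $\chi(u-1)$ is the sum of the volume potentials of $\chi uf$ and $g$. By
\cite[Chapter IV, \S\S11--14]{LSU}, the potential of a bounded function that is
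H\"older continuous in space has bounded Hessian. Moreover, the first and second
space derivatives of the fundamental solution obey Gaussian bounds. The gradient
of the potential of $\chi uf$ therefore has modulus of continuity
$Ct\int_0^1\min\{s^{-1/2},z/s\}\dd s\le Ct\,zL(z)$. Scaling back gives the second
estimate. If $R$ is H\"older continuous, then $\chi uf$ has spatial H\"older norm
at most $Ct\le C\eta$, and the last estimate follows.
\end{proof}

The set $\cP=\{(t,x):t>0,\ \rho(t,x)>0\}$ is relatively open. After shifting the
origin of time, the lemma and its proof apply near each point of $\cP$. So on
$\cP$ we have $\partial_t\rho,D^2\rho\in L^q_{\rm loc}$, and $\nabla\rho$ is
continuous and locally log-Lipschitz in $x$. We set $\nabla\rho=0$ outside $\cP$.

\begin{lemma}\label{lem:dt}
\begin{enumerate}[(a)]
\item $\partial_t\rho\in L^1(\cP\cap((\tau,T)\times B_K))$ for all $\tau,K>0$.
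\item If $d=1$, then $|\partial_x\rho|\le Ct^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau\in[0,T)$. Choose $\rho_\tau^\eps\in C_c^\infty$ with values in
$[0,\bar n]$ converging to $\rho(\tau)$ in $L^1$, and also in $H^1$ if
$\rho(\tau)\in H^1$. Let $R^\eps$ be a mollification of $R$, and let $u$ solve
\[
 \partial_tu=u\Delta u+|\nabla u|^2+S,\qquad S=(u-\eps)R^\eps,\qquad
 u(\tau)=\eps+\rho^\eps_\tau .
\]
By the maximum principle, $\eps\le u\le b:=1+\bar ne^{\beta T}$. The problem is
thus uniformly parabolic, and $u-\eps$ is smooth and rapidly decaying, with
$\int(u-\eps)\le C$. By Lemma \ref{lem:comp}, $u\to\rho$ in
$C([\tau,T];L^1_{\rm loc})$ as $\eps\to0$.

\underline{Ad (a).} We may assume $\rho(\tau)\in H^1$, which holds for almost
every $\tau$. As in \cite{Jac}, we test with $-\Delta u$ and use the identity
$\int|\nabla u|^2\Delta u=\frac23\int u(|D^2u|^2-|\Delta u|^2)$. This gives
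\[
 \frac12\frac{\mathrm d}{\mathrm dt}\int|\nabla u|^2+\frac13\int u|\Delta u|^2
 \le\int|S||\Delta u|\le\frac16\int u|\Delta u|^2+C\int(u-\eps).
\]
By the equation, $\partial_tu$ is bounded in $L^1((\tau,T)\times B_K)$. Hence
$\partial_t\rho$ is a finite measure there, which proves (a).

\underline{Ad (b).} We take $\tau=0$ and use Kruzhkov's doubling of the space
variable. Put $\omega(t,z)=b(2\zeta-\zeta^2)$ with $\zeta=z/(\lambda\sqrt t)$, and
consider
\[
 \Psi=u(t,x)-u(t,y)-\omega(t,|x-y|),\qquad |x-y|\le\lambda\sqrt t .
\]
We have $\Psi\le0$ for small $t$ and for $\zeta\in\{0,1\}$, and $u\to\eps$ at
infinity. So if $\sup\Psi>0$, it is attained at a point with $t>0$ and
$0<\zeta<1$. At this point $u_x(x)=u_x(y)$, and both $u_{xx}(x)$ and $-u_{xx}(y)$
are at most $\omega_{zz}=-2b/(\lambda^2t)$. Also
$-\omega_t\le\omega/(2t)\le u(x)/(2t)$. Therefore
\[
 0\le\partial_t\Psi\le\big(u(x)+u(y)\big)
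 \Big(-\frac{2b}{\lambda^2t}+\beta+\frac1{2t}\Big),
\]
which is false if $\lambda=\lambda(b,\beta,T)$ is small. Thus
$|u_x|\le2b/(\lambda\sqrt t)$, and we let $\eps\to0$.
\end{proof}

\subsection{The flow}
We call an integral curve $\gamma$ of $-\nabla\rho$ \emph{regular} if
$\dot\gamma\in L^2(0,T)$ and $\rho(t,\gamma_t)>0$ for all $t\in(0,T]$.

\begin{proposition}\label{prop:flow}
For $\rho\ini$-almost every $x$ there is exactly one regular curve $X(x)$
starting at $x$. The map $X$ is Borel, and each $X_t$ is injective. Moreover, let
$\pi$ be a finite nonnegative measure concentrated on integral curves of
$-\nabla\rho$, with $(e_t)_\#\pi\le C\rho(t)$ for all $t$. Then
$\gamma=X(\gamma_0)$ for $\pi$-almost every $\gamma$.
\end{proposition}

\begin{proof}
\underline{Step 1: Positive times.} Since $\nabla\rho$ is locally log-Lipschitz on
$\cP$, two regular curves that meet at a positive time coincide on $(0,T]$, and
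hence on $[0,T]$.

\underline{Step 2: The initial time.} Let $x_0$ be a Lebesgue point of $\rho\ini$
with $\kappa=\rho\ini(x_0)>0$. The functions $u_t(s,y)=\rho(ts,x_0+\sqrt t\,y)$
solve the porous medium equation with a source of size $O(t)$. Their data converge
to $\kappa$ in $L^1(\phi\dd y)$ as $t\to0$. By Lemma \ref{lem:comp},
$u_t\to\kappa$ in $C([0,1];L^1_{\rm loc})$. By equicontinuity, the convergence is
locally uniform for $s>0$. Thus, for small $t$, Lemma \ref{lem:int} applies with
$\eta=\eta(t)\to0$.

A regular curve starting at $x_0$ satisfies
$|\gamma_t-x_0|\le\sqrt t\,\|\dot\gamma\|_{L^2(0,t)}\le\sqrt{\kappa t}$ for small
$t$. For two such curves, $D=|\gamma-\tilde\gamma|^2$ therefore satisfies
$D\le Ct$ and $D'\le CD(\eta(t)/t+L(D))$ near $t=0$. By Lemma \ref{lem:ode} they
agree for small times, and by Step 1 they coincide.

\underline{Step 3: $\pi$-almost every curve is regular.} First,
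$\int\|\dot\gamma\|_{L^2}^2\dd\pi\le C\iint\rho|\nabla\rho|^2<\infty$. Next, fix
$\tau,K,\delta>0$ and let $A_K$ be the set of curves that stay in $B_K$. For
$t>0$, the function $\psi=\log\max\{\rho,\delta\}$ is continuous, and its first
derivatives in $(t,x)$ lie in $L^2_{\rm loc}$. We apply the chain rule along
$\gamma$ to mollifications of $\psi$, and use the bound on $(e_t)_\#\pi$ and
Fatou's lemma. This yields
\[
 \int_{A_K}\operatorname*{osc}_{t\in[\tau,T]}\psi(t,\gamma_t)\dd\pi
 \le C\int_\tau^T\!\!\int_{B_K}\rho\big(|\partial_t\psi|+|\nabla\rho||\nabla\psi|\big)
 \le C\int_\tau^T\!\!\int_{B_K\cap\{\rho>0\}}\big(|\partial_t\rho|+|\nabla\rho|^2\big).
\]
The right-hand side is independent of $\delta$, and finite by Lemma
\ref{lem:dt}. Also $\rho(\tau,\gamma_\tau)>0$ for $\pi$-almost every $\gamma$.
Letting $\delta\to0$, we see that almost every curve in $A_K$ stays in $\cP$
during $[\tau,T]$. Now let $K\to\infty$ and $\tau\to0$.

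\underline{Step 4: Conclusion.} Superposition, applied to \eqref{eq:P}, provides
one measure $\pi$ as in the statement with $(e_0)_\#\pi=\rho\ini$. By Step 3, it
is concentrated on a $\sigma$-compact set of regular curves that start at points
as in Step 2. On this set $e_0$ is injective, and we let $X$ be its inverse, which
is Borel. The remaining assertions follow from Steps 1--3.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lag}]
Apply superposition to $n$ in $\R^{d+1}$, with $v=(-\nabla W,0)$ and
$g=G_N(\rho,a)$. We obtain a measure on pairs $(\gamma,a)$ under which
$(\gamma_0,a)$ has law $n\ini$, and the law of $\gamma_t$ is at most
$e^{\beta T}\rho(t)$. If $\nu=0$, Proposition \ref{prop:flow} gives
$\gamma=X(\gamma_0)$, and \eqref{eq:lag} follows. If $\nu>0$, then $W$ and
$\Delta W$ are bounded. So $\nabla W$ is bounded and log-Lipschitz, and the same
conclusion holds with its classical flow.
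\end{proof}

\section{The joint limit}\label{sec:joint}

\subsection{The total density and the velocity}
We first recall the entropy argument of \cite{DDMS,DMS}, in a form that gives
convergence at every time. Let $\cH[\rho]=\int\rho\log\rho$. By distinguishing
$s\ge e^{-|x|}$ from $s<e^{-|x|}$, one finds
\begin{equation}\label{eq:tail}
 s|\log s|\le C\langle x\rangle s+Ce^{-|x|/2},\qquad 0\le s\le\bar n .
\end{equation}

\begin{lemma}[Entropy identity]\label{lem:ent}
Let $\rho$ be the total density of a weak solution, or a solution of
\eqref{eq:P} with $\int|x|^2\rho\ini<\infty$ (in which case $\nu=0$ and
$W=\rho$). Then, for all $t$,
\begin{equation}\label{eq:ent}
 \cH[\rho(t)]+\int_0^t\!\!\int\big(|\nabla W|^2+\nu|\Delta W|^2\big)
 =\cH[\rho\ini]+\int_0^t\!\!\int\rho R(1+\log\rho).
\end{equation}
The dissipation term and $\sup_t\int\langle x\rangle^2\rho(t)$ are bounded in
terms of $\int\langle x\rangle^2\rho\ini$, uniformly in $\nu$ and $N$.
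\end{lemma}

\begin{proof}
Let $A=\|\nabla W\|^2_{L^2(Q_T)}$. By superposition,
$\int\langle x\rangle^2\rho(t)\le C(1+A)$ and $\int\rho(t)\le C$. Then
\eqref{eq:tail} gives $\int\rho|\log\rho|\le C\sqrt{1+A}$. Put
$\Phi(s)=s\log(s+\delta)$. For $\nu>0$ the velocity has Sobolev regularity and
bounded divergence, so renormalisation \cite{DL} gives
\[
 \frac{\mathrm d}{\mathrm dt}\int\Phi(\rho)
 =\int\frac{\rho^2}{\rho+\delta}\Delta W+\int\Phi'(\rho)\rho R .
\]
For $\nu=0$ we test with $\Phi'(\rho)-\Phi'(0)\in L^2_tH^1_x$ and use the mass
balance. The first term on the right is then replaced by
$-\int\rho\Phi''(\rho)|\nabla\rho|^2$. In both cases dominated convergence as
$\delta\to0$ gives \eqref{eq:ent}, since
$\int\rho\Delta W=-\int(|\nabla W|^2+\nu|\Delta W|^2)$ for $\nu>0$. Finally,
\eqref{eq:ent} implies $A\le C\sqrt{1+A}$, and the bounds follow.
\end{proof}

\begin{proposition}\label{prop:total}
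In the setting of Theorem \ref{thm:joint}, there is a solution $\rho$ of
\eqref{eq:P}, for some $R$, such that along a subsequence
$\sup_t\|\rho_k(t)-\rho(t)\|_{L^1}\to0$ and $W_k\to\rho$ in $L^2_tH^1_x$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ent}, $W_k$ is bounded in $L^2_tH^1_x$, the derivatives
$\partial_t\rho_k$ and $\partial_tW_k$ are bounded in $L^2_tH^{-1}_x$, and
$\|\rho_k-W_k\|_{L^2(Q_T)}\le C\sqrt{\nu_k}$. The Aubin--Lions lemma and the moment
bound give a subsequence along which $\rho_k,W_k\to\rho$ in $L^2(Q_T)$. We may
also assume that $\nabla W_k\rightharpoonup\nabla\rho$, that
$R_k\overset\ast\rightharpoonup R$, and that $\rho_k(t_k)\rightharpoonup\rho(t)$
in $L^2$ whenever $t_k\to t$. Hence $\rho$ solves \eqref{eq:P}. By
\eqref{eq:tail}, $\rho_k(1+\log\rho_k)\to\rho(1+\log\rho)$ in $L^1(Q_T)$ and
$\cH[\rho_k\ini]\to\cH[\rho\ini]$. Comparing \eqref{eq:ent} for $\rho_k$ and for
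$\rho$, we get
\[
 \limsup_{k\to\infty}\Big(\cH[\rho_k(t_k)]+\int_0^{t_k}\!\!\int|\nabla W_k|^2\Big)
 \le\cH[\rho(t)]+\int_0^t\!\!\int|\nabla\rho|^2 .
\]
We split $\cH$ into $\frac1{2\bar n}\|\cdot\|_2^2$ and a remainder, whose integrand
is convex on $[0,\bar n]$. These two terms and the gradient term are lower
semicontinuous along our sequence, since the tails are uniformly small by
\eqref{eq:tail}. So each of the three converges. Therefore
$\rho_k(t_k)\to\rho(t)$ in $L^2$, and in $L^1$ by the moment bound. Taking
$t_k=T$ gives $\nabla W_k\to\nabla\rho$ in $L^2(Q_T)$. As $t_k\to t$ was arbitrary
and $\rho\in C([0,T];L^1)$, the convergence of $\rho_k$ is uniform in time.
\end{proof}

\subsection{Convergence of the flows}
Let $X$ be the flow associated with $\rho$ by Proposition \ref{prop:flow}, and let
$X^k,m_k,\mu_k$ be associated with $n_k$. We extend all flows by constant curves
where they are undefined.

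\begin{proposition}\label{prop:conv}
$\sup_t|X^k_t-X_t|\to0$ in measure with respect to $\rho\ini\dd x$.
\end{proposition}

\begin{proof}
The measures $\pi_k=X^k_\#\rho_k\ini$ satisfy $(e_t)_\#\pi_k\le C\rho_k(t)$ and
$\int(|\gamma_0|^2+\|\dot\gamma\|_{L^2}^2)\dd\pi_k\le C$, so they are tight. Any
limit point $\pi$ satisfies $(e_t)_\#\pi\le C\rho(t)$ and
$(e_0)_\#\pi=\rho\ini$. For a vector field $w$, set
\[
 F_w(\gamma)=\min\Big\{1,\sup_t\Big|\gamma_t-\gamma_0+\int_0^tw(s,\gamma_s)\dd s\Big|\Big\}.
\]
If $w\in C_c$, then $F_w$ is continuous and
$\int F_w\dd\pi_k\le C\|\nabla W_k-w\|_{L^2(Q_T)}$. It follows that
$\int F_{\nabla\rho}\dd\pi\le C\|\nabla\rho-w\|_{L^2(Q_T)}$ for all such $w$. So
$\pi$ is concentrated on integral curves of $-\nabla\rho$, and
$\pi=X_\#\rho\ini$ by Proposition \ref{prop:flow}. Thus $\pi_k\to X_\#\rho\ini$
narrowly.

Let $Y:\Rd\to C([0,T];\Rd)$ be continuous. Testing with
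$\min\{1,\|\gamma-Y(\gamma_0)\|_\infty\}$ and using $\rho_k\ini\to\rho\ini$ in
$L^1$, we obtain
\[
 \int\min\{1,\|X^k-Y\|_\infty\}\rho\ini\to\int\min\{1,\|X-Y\|_\infty\}\rho\ini .
\]
By Lusin's theorem the right-hand side can be made arbitrarily small. The triangle
inequality concludes the proof.
\end{proof}

\subsection{Conclusion of the proof}
Define $m$ and $\mu$ by \eqref{eq:lag}, using $\rho$ and $X$. We have
\[
 \int_0^T\!\!\int|\rho_k-\rho|(t,X^k_t)\,\rho_k\ini\le C\|\rho_k-\rho\|_{L^1(Q_T)}\to0 ,
\]
and $\rho$ is continuous for $t>0$. With Proposition \ref{prop:conv}, this gives
$\rho_k(t,X^k_t)\to\rho(t,X_t)$ in $L^1(\rho\ini\dd x\dd t)$. Since
$G_{N_k}\to G_N$ uniformly on $[0,\bar n]\times[0,1]$, we deduce that $m_k\to m$
in $C([0,T];L^1)$. Passing to the limit in \eqref{eq:mu} gives
$\rho(t)=(X_t)_\#\mu(t)$. Consequently $n(t,\cdot,a):=(X_t)_\#m(t,\cdot,a)$ has
total density $\rho$, and the chain rule along $X$ shows that it is a weak
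solution. As $X_t$ is injective, $n=\rho c$ with $c$ given by \eqref{eq:mu}.

Now let $t_k\to t$ and $\varphi\in C_c(\Rd\times[0,1])$. By injectivity of the
flows,
\begin{align*}
 \|n_k(t_k)-\rho_k(t_k)\varphi\|_{L^1}
 &=\|m_k(t_k)-\mu_k(t_k)\varphi(X^k_{t_k},a)\|_{L^1}\\
 &\to\|m(t)-\mu(t)\varphi(X_t,a)\|_{L^1}=\|n(t)-\rho(t)\varphi\|_{L^1}.
\end{align*}
Together with Proposition \ref{prop:total}, this gives
\[
 \limsup_{k\to\infty}\|n_k(t_k)-n(t)\|_{L^1}
 \le2\|c(t)-\varphi\|_{L^1(\rho(t)\dd x\dd a)} ,
\]
and the infimum of the right-hand side over $\varphi$ is zero. The same argument
with $n_k=n$ shows that $n\in C([0,T];L^1)$. Hence $n_k\to n$ in $L^1$, uniformly
in time. The case $p>1$ follows from $\int_0^1|n_k-n|\dd a\le2\bar n$, and Theorem
\ref{thm:joint} is proved.\qed

\section{Uniqueness of the limit}\label{sec:unique}

\subsection{Global bounds on the velocity}

\begin{lemma}\label{lem:global}
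In cases (ii) and (iii) of Theorem \ref{thm:unique} there is a bounded function
$\eta$ with $\eta(0+)=0$ such that every solution of \eqref{eq:P} satisfies, for
all $x,y\in\Rd$,
\begin{equation}\label{eq:global}
 |\nabla\rho(t,x)|\le C\eta(t)\sqrt{\frac{\rho(t,x)}t},\qquad
 |\nabla\rho(t,x)-\nabla\rho(t,y)|\le C|x-y|\Big(\frac{\eta(t)}t+L(|x-y|)\Big).
\end{equation}
If $\log\rho\ini$ is Lipschitz, one can take $\eta(t)=C\sqrt t$.
\end{lemma}

\begin{proof}
Let $r(x)=\sqrt{t\rho\ini(x)}$. We claim that, whenever $\rho\ini(x_0)>0$,
\begin{equation}\label{eq:flat}
 \big|\log\big(\rho/\rho\ini(x_0)\big)\big|\le\eta(t)
 \quad\text{on }[0,t]\times B_{2r(x_0)}(x_0).
\end{equation}

In case (ii), let $\varpi$ be the modulus of continuity of $\log\rho\ini$. Fix $t$
and let $\log\omega$ be the mollification of $\log\rho\ini$ at scale $h=\sqrt t$.
Then $|\log(\omega/\rho\ini)|\le\varpi(h)$ and
$|\Delta\omega^2|\le C\varpi(h)h^{-2}\omega^2$. Put
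\[
 w_\pm(s,x)=e^{\pm(\varpi(h)+\lambda s)}\omega(x),\qquad
 \lambda=\beta+C\bar n\varpi(h)h^{-2}.
\]
Then $\pm(\partial_sw_\pm-\frac12\Delta w_\pm^2)\ge\beta w_\pm$ wherever
$w_\pm\le\bar n$. This includes the sets $\{\rho>w_+\}$ and $\{w_->\rho\}$, so
Lemma \ref{lem:comp} gives $w_-\le\rho\le w_+$. Hence \eqref{eq:flat} holds with
$\eta(t)=C(\varpi(\sqrt t)+t)$.

In case (iii), nonnegativity of $\rho\ini$ implies
$|\nabla\rho\ini|^2\le2\|D^2\rho\ini\|_\infty\rho\ini$. Thus $\sqrt{\rho\ini}$ is
Lipschitz and $|\Delta(\rho\ini)^2|\le C\rho\ini$. The same comparison works with
$w_\pm=e^{\pm\lambda s}\rho\ini$ for $s\le1/\lambda$, where
$\lambda=\lambda(d,\beta,\|D^2\rho\ini\|_\infty)$. For $T_*$ small we get
\eqref{eq:flat} with $\eta(t)=C\sqrt t$. At a zero $x_0$ of $\rho\ini$ we have
$\rho(t,x)\le C|x-x_0|^2$, so $\nabla\rho(t,x_0)=0$.

In both cases Lemma \ref{lem:int} now gives $|\nabla\rho(t,x)|\le C\eta(t)r(x)/t$
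for all $x$, which is the first estimate. The second follows from Lemma
\ref{lem:int} if $|x-y|\le\max\{r(x),r(y)\}$, and from the first one otherwise.
\end{proof}

\subsection{Comparison of two flows}
Let $n_1,n_2$ be weak solutions with $\nu=0$ and the same datum, in one of the
cases (i)--(iii). By Lemmas \ref{lem:dt} and \ref{lem:global},
$|\nabla\rho_i|\le Ct^{-1/2}$. Let $X^i,m_i,\mu_i$ be given by Lemma
\ref{lem:lag}, and set $\xi=X^1-X^2$, $p_i=\rho_i(t,X^i_t)$, and
\[
 Q(t)=\frac12\int\mu_1|\xi|^2\dd x,\qquad
 P(t)=\int_0^t\!\!\int|p_1-p_2|^2\rho\ini\dd x\dd s .
\]
Both quantities are $O(t)$, because the curves have square-integrable speed. If
both vanish, then $X^1=X^2$ and $m_1=m_2$, so that $n_1=n_2$.

By \eqref{eq:lag}, $|\mu_1-\mu_2|\le C\rho\ini\int_0^t|p_1-p_2|\dd s$, and hence
\begin{equation}\label{eq:dmu}
 \int\frac{|\mu_1-\mu_2|^2}{\rho\ini}\le CtP(t).
\end{equation}
Introduce the symmetric expression
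\[
 \cI=\int\mu_1\nabla\rho_1(X^1)\cdot(X^2-X^1)+\int\mu_2\nabla\rho_2(X^2)\cdot(X^1-X^2).
\]
We differentiate $Q$. The factor $t$ in \eqref{eq:dmu} compensates for the
singular bound on $\nabla\rho_2$, and we obtain
\begin{equation}\label{eq:Q}
 Q'\le\beta Q+\cI+\int(\mu_1-\mu_2)\nabla\rho_2(X^2)\cdot\xi\le\cI+C(Q+P).
\end{equation}
It remains to estimate $\cI$.

\subsection{One space dimension}
Fix $t>0$. Regular curves do not cross, so each $X^i_t$ is increasing. Hence
$\Theta=X^2_t\circ(X^1_t)^{-1}$, which is defined almost everywhere on the open set
$\{\rho_1(t)>0\}$, extends to a nondecreasing function on that set. It pushes
\[
 \tilde\rho=(X^1_t)_\#\mu_2=\rho_1\cdot(\mu_2/\mu_1)\circ(X^1_t)^{-1}
\]
forward to $\rho_2$. Differentiating
$\int_{-\infty}^{\Theta(x)}\rho_2=\int_{-\infty}^x\tilde\rho$, we find that the
pointwise derivative of $\Theta$ satisfies $\Theta'(X^1_t)=p_1\mu_2/(p_2\mu_1)$
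almost everywhere.

The function $f_\delta=(\rho_1^2/2-\delta)_+$ is Lipschitz and compactly supported
in $\{\rho_1(t)>0\}$. The singular part of the derivative of $\Theta$ is
nonnegative, so $\int f_\delta'\,(\Theta-x)\le\int f_\delta\,(1-\Theta')$. Letting
$\delta\to0$ and returning to Lagrangian variables, we get
\[
 \int\mu_1\partial_x\rho_1(X^1)(X^2-X^1)\le\frac12\int\rho_1^2(1-\Theta')
 =\frac12\int p_1^2\Big(\frac{\mu_1}{p_1}-\frac{\mu_2}{p_2}\Big).
\]
Adding the same inequality with the indices exchanged gives
\[
 \cI\le\frac12\int(p_1^2-p_2^2)\Big(\frac{\mu_1}{p_1}-\frac{\mu_2}{p_2}\Big).
\]
Where $p_1\ge p_2$, the integrand equals
\[
 \frac{p_1^2-p_2^2}{p_1}(\mu_1-\mu_2)-\mu_2\frac{p_1+p_2}{p_1p_2}(p_1-p_2)^2
 \le2|p_1-p_2||\mu_1-\mu_2|-\frac{e^{-\beta T}}{\bar n}\rho\ini|p_1-p_2|^2 .
\]
By symmetry the same bound holds where $p_1<p_2$. Young's inequality and
\eqref{eq:dmu} give $\cI\le-\theta P'+CP$ for some $\theta>0$. By \eqref{eq:Q},
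$(Q+\theta P)'\le C(Q+\theta P)$. So $Q=P=0$, which proves case (i).

\subsection{Any space dimension}
Consider cases (ii) and (iii), and let $u=\rho_1-\rho_2$. By \eqref{eq:global},
\begin{equation}\label{eq:semi}
 \nabla\rho_i(t,x)\cdot(y-x)\le\rho_i(t,y)-\rho_i(t,x)
 +C|x-y|^2\Big(\frac{\eta(t)}t+L(|x-y|)\Big).
\end{equation}
We insert this in $\cI$. Since $\int\mu_j\rho_i(X^j)=\int\rho_i\rho_j$, we have the
identity
\begin{multline*}
 \int\mu_1\big(\rho_1(X^2)-\rho_1(X^1)\big)+\int\mu_2\big(\rho_2(X^1)-\rho_2(X^2)\big)\\
 =-\|u\|_2^2+\int(\mu_1-\mu_2)\big(\rho_1(X^2)-\rho_2(X^1)\big).
\end{multline*}
Both $|\rho_1(X^2)-\rho_2(X^1)|$ and $|p_1-p_2|$ are at most
$|u(X^1)|+Ct^{-1/2}|\xi|$, and $\int|u(X^1)|^2\rho\ini\le C\|u\|_2^2$. By
\eqref{eq:dmu}, the last integral in the identity is therefore at most
$\frac12\|u\|_2^2+C(Q+P)$. Jensen's inequality gives
$\int|\xi|^2L(|\xi|)\rho\ini\le CQL(Q)$. Altogether,
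\[
 Q'\le-\frac12\|u\|_2^2+C\frac{\eta(t)}tQ+CQL(Q)+CP,\qquad
 P'\le C_0\|u\|_2^2+\frac{C_0}tQ .
\]
Let $D=Q+P/(4C_0)$. Since $\eta$ is bounded and $\eta(0+)=0$, we have
$C\eta(t)/t\le\frac1{4t}+C'$ on $(0,T]$. Hence $D'\le\frac D{2t}+CDL(D)$, and
$D\equiv0$ by Lemma \ref{lem:ode}. This proves cases (ii) and (iii).

\subsection{Generic data}
For $f\in\cX_N$, let $\Sigma(f)\subset C([0,T];L^1)$ be the nonempty set of weak
solutions with $\nu=0$ and datum $f$. Theorem \ref{thm:joint} with $\nu_k=0$ shows
that $f\mapsto\operatorname{diam}\Sigma(f)$ is upper semicontinuous. Its zero set
is therefore a $G_\delta$. By case (ii), this set contains every function
$(1-\eps)f+\eps\bar ne^{-\langle x\rangle}$ with $\eps\in(0,1)$ and $f\in\cX_N$
smooth and compactly supported in $x$. These functions are dense, which proves
case (iv).

In all four cases, uniqueness of the limit implies convergence of the whole
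sequence. This completes the proof of Theorem \ref{thm:unique}.\qed

\section{The rate of convergence}\label{sec:rate}

\subsection{Regularity of the limit}

\begin{proposition}\label{prop:reg}
Under the assumptions of Theorem \ref{thm:rate}, the function $\ell=\log\rho$
satisfies
\[
 |\nabla\ell|\le C,\qquad |D^2\rho|+|\partial_t\ell|\le Ct^{-1/2},\qquad
 \|\Delta\rho\|_{L^2(Q_T)}\le C .
\]
Moreover, $x\mapsto c(t,x,\cdot)\in L^1(0,1)$ is Lipschitz, uniformly in $t$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:global}, $|\nabla\rho|\le C\sqrt\rho$, and $\nabla\rho(t)$ is
log-Lipschitz with constant $Ct^{-1/2}$. So the $X_t$ are homeomorphisms of $\Rd$,
and the maps $X_s\circ X_t^{-1}$ are uniformly H\"older continuous at distances at
most $1$. From \eqref{eq:lag} and \eqref{eq:mu},
\[
 \|c(t,X_t(x))-c(t,X_t(y))\|_{L^1(0,1)}\le C\sup_{s\le t}|X_s(x)-X_s(y)| .
\]
Thus $c$ and $R$ are uniformly H\"older continuous in $x$. Lemma \ref{lem:int} and
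\eqref{eq:flat} now give $|D^2\rho|\le Ct^{-1/2}$. Consequently the flow is
bi-Lipschitz, and $c$ and $R$ are Lipschitz in $x$. The bound on
$\partial_t\ell$ follows from
\begin{equation}\label{eq:ell}
 \partial_t\ell=\Delta\rho+\rho|\nabla\ell|^2+R .
\end{equation}

To bound $\nabla\ell$, we compare $\rho(t,x+h)$ with $w=\theta(t)\rho(t,x)$, where
$\theta=1+A|h|e^{A\sqrt t}$. We have $|\Delta\rho^2|\le Ct^{-1/2}\rho$. For $A$
large and $|h|$ so small that $\theta\le2$, it follows that
\[
 \partial_tw-\tfrac12\Delta w^2
 =w\Big(\frac{\theta'}\theta+R-(\theta-1)\frac{\Delta\rho^2}{2\rho}\Big)
 \ge wR(t,x+h),
\]
and $w(0,x)\ge\rho\ini(x+h)$. Lemma \ref{lem:comp} gives
$\rho(t,x+h)\le\theta(t)\rho(t,x)$. Hence $|\nabla\ell|\le C$.

Finally, multiply \eqref{eq:ell} by $\chi\Delta\rho$, where $\chi$ is a cut-off
with $0\le\chi\le1$ and $|\nabla\chi|\le1$. Integration by parts gives
\begin{multline*}
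 \frac12\frac{\mathrm d}{\mathrm dt}\int\chi\rho|\nabla\ell|^2+\int\chi|\Delta\rho|^2\\
 =\int\rho\Big(\frac\chi2\partial_t\ell\,|\nabla\ell|^2
 -\partial_t\ell\,\nabla\chi\cdot\nabla\ell-\chi\Delta\rho\,|\nabla\ell|^2
 +\nabla\ell\cdot\nabla(\chi R)\Big)\le Ct^{-1/2}.
\end{multline*}
We integrate in time and let $\chi\to1$.
\end{proof}

\subsection{The error estimate}
We mark the quantities associated with $n_{\nu,N}$ by a tilde, write
$W=W_{\nu,N}$, and set
\[
 u=\tilde\rho-\rho,\qquad U=W-\rho,\qquad
 h=\tilde\rho\log\frac{\tilde\rho}\rho-u,\qquad z=\|\tilde c-c\|_{L^1(0,1)} .
\]
The error is measured by $H=\int h\dd x$ and
$Z=\int z(t,\tilde X_t)^2\tilde\rho\ini\dd x$. By \eqref{eq:mu}, $Z$ is comparable
to $\int\tilde\rho z^2$. Since $h\ge(\sqrt{\tilde\rho}-\sqrt\rho)^2$, we have
$\|u\|_1^2+\|u\|_2^2\le CH$. The bound $|n_N\ini-n\ini|\le C\rho\ini/N$ gives
$H(0)+Z(0)\le CN^{-2}$.

By Proposition \ref{prop:reg} and the moment bound, $\ell$ is an admissible test
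function in the equation for $\tilde\rho$. Using \eqref{eq:ell}, we find
\[
 \frac{\mathrm d}{\mathrm dt}\int\tilde\rho\ell
 =\int\tilde\rho\Delta\rho-\int\tilde\rho\nabla U\cdot\nabla\ell
 +\int\tilde\rho(R+\tilde R\ell).
\]
We subtract this from \eqref{eq:ent} and use the mass balances, together with
$\tilde\rho=W-\nu\Delta W$ and $\rho\nabla\ell=\nabla\rho$. The result is
\[
 H'=-\|\nabla U\|_2^2-\nu\int\Delta W(\Delta W-\Delta\rho)
 +\int u\nabla U\cdot\nabla\ell+\int Rh
 +\int\tilde\rho(\tilde R-R)\log\frac{\tilde\rho}\rho .
\]
The second term is at most $\frac\nu4\|\Delta\rho\|_2^2$, and the third is at most
$\frac14\|\nabla U\|_2^2+CH$. For the last term, note that
$\tilde\rho\log^2(\tilde\rho/\rho)\le Ch$ where $\tilde\rho\le e^2\rho$, and
$\tilde\rho\log(\tilde\rho/\rho)\le2h$ elsewhere. Also
$|\tilde R-R|\le C\min\{1,z+|u|+1/N\}$. Hence
\begin{equation}\label{eq:H}
 H'\le-\frac34\|\nabla U\|_2^2+\frac\nu4\|\Delta\rho\|_2^2+C(H+Z+N^{-2}).
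\end{equation}

Along their respective flows, the compositions have time derivatives
$\tilde c\,(G_N(\tilde\rho,\cdot)-\tilde R)$ and $c\,(G(\rho,\cdot)-R)$. These
differ in $L^1(0,1)$ by at most $C(z+|u|+1/N)$. The velocities of the two flows
differ by $\nabla U$, and $c$ is Lipschitz. Comparing $\tilde X$ near time $t$ with
the integral curve of $-\nabla\rho$ through $(t,\tilde X_t)$, we obtain for almost
every $t$
\[
 \frac{\mathrm d}{\mathrm dt}z(t,\tilde X_t)
 \le C\big(|\nabla U|+z+|u|+1/N\big)(t,\tilde X_t).
\]
Therefore $Z'\le\frac14\|\nabla U\|_2^2+C(H+Z+N^{-2})$. We add \eqref{eq:H} and
apply Gronwall's lemma:
\[
 \sup_t(H+Z)+\|\nabla U\|^2_{L^2(Q_T)}\le C(\nu+N^{-2}).
\]
Since $\|\tilde n-n\|_{L^1}\le\|u\|_1+\int\tilde\rho z\le C\sqrt{H+Z}$, the
estimate of Theorem \ref{thm:rate} follows.

\subsection{Optimality}
For $c\ini=\frac12+a$, the error at $t=0$ is $\|\rho\ini\|_1/(2N)$. So the order
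$1/N$ is optimal.

For the viscosity, take $N\ge1/\nu$, $c\ini=1$, a nonzero $\psi\in C_c^\infty(\Rd)$,
and
\[
 \rho\ini=\frac{\bar n}2e^{-\langle x\rangle}+\sqrt\nu\,\psi\sin\frac{x_1}{\sqrt\nu},
 \qquad \chi=\psi\cos\frac{x_1}{\sqrt\nu}.
\]
For small $\nu$ these data satisfy the hypotheses with uniform bounds. Consider
\[
 F(t)=\int\chi\,\partial_1U(t)
 =\int\rho(t)\,\partial_1\chi-\int\tilde\rho(t)\,\partial_1J_\nu\chi .
\]
Since $(1-\nu\Delta)\chi=2\chi+O(\sqrt\nu)$ in $L^2$, we have
$J_\nu\chi=\frac12\chi+O(\sqrt\nu)$. Therefore $F(0)\to-\frac14\int\psi^2$ as
$\nu\to0$. Next, $\|J_\nu\chi\|_{H^2}\le\|\chi\|_{H^2}\le C/\nu$ and
$\|\nabla\rho(t)\|_2\le C$. The equations for $\rho$ and $\tilde\rho$, and the upper
bound just proved, give
\[
 |F(t)-F(0)|\le\frac C\nu\int_0^t\big(1+\|\nabla U\|_2\big)\dd s
 \le C\Big(\frac t\nu+\sqrt{\frac t\nu}\Big).
\]
Thus there is $\eps>0$, independent of $\nu$, such that
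$\eps\le|F(t)|\le C\|\nabla U(t)\|_2$ for $t\le\eps\nu$. It follows that
$\|\nabla U\|_{L^2(Q_T)}\ge\sqrt\nu/C$, which completes the proof of Theorem
\ref{thm:rate}.\qed

\section{Concluding Remarks}\label{sec:end}

We have shown that no oscillations of the composition survive the joint limit, for
any admissible datum and in any dimension. On the line the picture is complete:
the whole family converges strongly to the unique weak solution of the Darcy
model.

For $d\ge2$, uniqueness for \emph{every} datum remains open. Apart from the generic
statement, Theorem \ref{thm:unique} covers neither jumps of the initial total
density nor advancing free boundaries. The proof shows what would suffice: two
solutions coincide as soon as both satisfy $|\nabla\rho|\le Ct^{-1/2}$ and the
one-sided bound \eqref{eq:semi}. A different idea is needed at singular points of
the free boundary, where the pressure need not be Lipschitz. We have also
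considered only the linear pressure law of \cite{DMS}, so strong convergence in
the incompressible regime of \cite{LL} is not addressed here.

\begin{thebibliography}{99}
\bibitem{Amb} L. Ambrosio, Transport equation and Cauchy problem for BV vector
fields, \emph{Invent. Math.} 158 (2004).
\bibitem{BDM} M. Bertsch, R. Dal Passo, M. Mimura, A free boundary problem arising
in a simplified tumour growth model of contact inhibition, \emph{Interfaces Free
Bound.} 12 (2010).
\bibitem{BHIM} M. Bertsch, D. Hilhorst, H. Izuhara, M. Mimura, A nonlinear
parabolic-hyperbolic system for contact inhibition of cell-growth, \emph{Differ.
Equ. Appl.} 4 (2012).
\bibitem{CEFS} J. A. Carrillo, C. Elbar, S. Fronzoni, J. Skrzeczkowski, Rate of
convergence for a nonlocal-to-local limit in one dimension, arXiv:2505.07015.
\bibitem{CFSS} J. A. Carrillo, S. Fagioli, F. Santambrogio, M. Schmidtchen,
Splitting schemes and segregation in reaction cross-diffusion systems, \emph{SIAM
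J. Math. Anal.} 50 (2018).
\bibitem{CJSY} J. A. Carrillo, A. J\"ungel, J. Skrzeczkowski, Y. Yao,
Non-uniqueness of weak solutions to cross-diffusion systems with advection,
arXiv:2606.25783.
\bibitem{Dav} N. David, Phenotypic heterogeneity in a model of tumour growth:
existence of solutions and incompressible limit, \emph{Comm. Partial Differential
Equations} 48 (2023).
\bibitem{DDMS} N. David, T. D\k{e}biec, M. Mandal, M. Schmidtchen, A degenerate
cross-diffusion system as the inviscid limit of a nonlocal tissue growth model,
\emph{SIAM J. Math. Anal.} 56 (2024).
\bibitem{DJK} N. David, M. Jacobs, I. Kim, On the singular limit of Brinkman's law
to Darcy's law, arXiv:2503.18870.
\bibitem{DMS} T. D\k{e}biec, M. Mandal, M. Schmidtchen, From finite to continuous
phenotypes in (visco-)elastic tissue growth models, \emph{J. Differential
Equations} (2025), arXiv:2409.02904.
\bibitem{DiB} E. DiBenedetto, Continuity of weak solutions to a general porous
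medium equation, \emph{Indiana Univ. Math. J.} 32 (1983).
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations,
transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989).
\bibitem{DJ} P.-\'E. Druet, A. J\"ungel, Analysis of cross-diffusion systems for
fluid mixtures driven by a pressure gradient, \emph{SIAM J. Math. Anal.} 52 (2020).
\bibitem{EP} C. Elbar, G. Parker, Interfaces and non-uniqueness in a
cross-diffusion system with independent drifts, arXiv:2606.25781.
\bibitem{ES} C. Elbar, J. Skrzeczkowski, On the inviscid limit connecting
Brinkman's and Darcy's models of tissue growth with nonlinear pressure, \emph{J.
Math. Fluid Mech.} (2025).
\bibitem{GSV} G. Galiano, S. Shmarev, J. Velasco, Existence and multiplicity of
segregated solutions to a cell-growth contact inhibition problem, \emph{Discrete
Contin. Dyn. Syst.} 35 (2015).
\bibitem{GPS} P. Gwiazda, B. Perthame, A. \'Swierczewska-Gwiazda, A two-species
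hyperbolic-parabolic model of tissue growth, \emph{Comm. Partial Differential
Equations} 44 (2019).
\bibitem{Jac} M. Jacobs, Lagrangian solutions to the porous media equation and
reaction diffusion systems, arXiv:2208.01792.
\bibitem{JPZ} A. J\"ungel, S. Portisch, A. Zurek, Nonlocal cross-diffusion systems
for multi-species populations and networks, arXiv:2104.06292.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, N. N. Ural'tseva,
\emph{Linear and Quasi-linear Equations of Parabolic Type}, AMS, 1968.
\bibitem{LL} C.-C. Lai, H. Lu, Joint inviscid, incompressible, and continuous
phenotype limit in nonlocal models of tissue growth, arXiv:2509.16416.
\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.
\bibitem{Loe} G. Loeper, Uniqueness of the solution to the Vlasov--Poisson system
with bounded density, \emph{J. Math. Pures Appl.} 86 (2006).
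\bibitem{Man} S. Maniglia, Probabilistic representation and uniqueness results for
measure-valued solutions of transport equations, \emph{J. Math. Pures Appl.} 87
(2007).
\bibitem{McC} R. J. McCann, A convexity principle for interacting gases,
\emph{Adv. Math.} 128 (1997).
\end{thebibliography}

\end{document}
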